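\documentclass{lmcs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Succ}{\mathsf{S}}
\newcommand{\at}[1]{\langle #1\rangle}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\peq}{\overset{\scriptscriptstyle?}{=}}
\newcommand{\ple}{\sqsubseteq}
\newcommand{\mgu}{m.g.u.\@}
\newcommand{\Agda}{\textsc{Agda}}

\keywords{Universe Polymorphism, Universe Levels, Equational Unification, Unification Type, Max-Plus Algebra, Complexity}

\begin{document}

\title{Universe level unification is finitary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To infer universe levels in a predicative proof assistant such as \Agda{}, one has to solve equations between expressions built from zero, successor and maximum. Felicissimo and Blanqui determined when a single such equation has a most general unifier. They left open the unification type of the theory and the existence of a complete algorithm for systems of equations.

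In this paper we settle both questions. We describe a finite minimal complete set of unifiers for every system, also in the presence of rigid level parameters and scope restrictions. This yields a complete algorithm and a characterization of the systems that have a most general unifier. Without parameters, a system with $n$ variables and coefficients at most $D$ needs at most $(nD+1)^n$ unifiers, and we show that $(nD/8)^n$ can be necessary.

Finally, we prove that deciding whether a most general unifier exists is coNP-complete, and that for every fixed number of equations it takes polynomial time.
\end{abstract}

\maketitle

\section{Introduction}

Predicative type theories arrange their types in a hierarchy of universes, indexed by \emph{levels}. Universe polymorphism lets a definition be written once and used at many levels. When the levels are left for the machine to infer, type checking produces equations between them, and the definition is only as reusable as the solution chosen for these equations is general.

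\paragraph*{Universe level unification}
Felicissimo and Blanqui~\cite{FB24} met this problem when translating impredicative proofs to \Agda{}. They showed that a solvable equation need not have a most general unifier (\mgu{}), and their main theorem says exactly which \emph{single} equations have one~\cite[Theorem~6.11]{FB24}. For systems, they solve one equation at a time and postpone the others. This procedure can get stuck even when the system has an \mgu{}~\cite[Example~6.23]{FB24}. They ask whether there is a complete algorithm, and whether the theory is finitary, infinitary or of type zero. To our knowledge, neither question has been answered since.

\paragraph*{A characterization for all systems}
We show that the theory is finitary. More precisely, Theorem~\ref{thm:main} describes a minimal complete set of unifiers for an arbitrary system, and says exactly when this set is a singleton. The description is effective, so it gives a complete algorithm. We allow the equations to mention rigid \emph{parameters}, and each unknown to depend on only some of them, as happens when checking a definition whose level arguments were declared by the user. It follows that the theory remains finitary when free function symbols are added (Corollary~\ref{cor:general}).

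\paragraph*{The number of unifiers}
For a system without parameters, with $n$ variables and coefficients at most $D$, our set has at most $(nD+1)^n$ elements. This is optimal up to a constant factor in the base: for every even $n$ and every $D\geq 1$, some system needs $(nD/8)^n$ unifiers (Theorem~\ref{thm:lower}).

\paragraph*{The cost of generality}
The criterion of~\cite{FB24} can be read off the shape of the equation, and one would like an equally simple test for systems. There is none unless $\mathrm{P}=\mathrm{NP}$, because the existence of an \mgu{} is coNP-complete (Theorem~\ref{thm:complexity}). On the other hand, for every fixed number of equations, one can decide whether an \mgu{} exists and compute it in polynomial time.

\paragraph*{Related work}
Viewing unifiers as solutions of linear systems over a semiring is the method of Baader~\cite{Baa89} and Nutt~\cite{Nut90} for monoidal theories. Their results do not apply here, since the successor does not preserve $0$. The linear systems we obtain are max-plus systems. Over the reals, their solution sets are finitely generated~\cite{BH84}, and the extremal solutions are those that are minimal once one coordinate is fixed~\cite{BSS07,GK07}. Lemma~\ref{lem:gen} adapts this last fact to the natural numbers. Solvability and entailment for constraints with maximum and successor are studied in~\cite{BNR08,BC22}. Lemmas~\ref{lem:gap} and~\ref{lem:descent} are variants of the small-model argument and of the iteration used there. These works on max-plus systems and constraints do not compare unifiers by generality, which is our main concern.

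\paragraph*{Outline}
Section~\ref{sec:levels} recalls universe levels and translates unifiers into vectors. Section~\ref{sec:informal} explains the idea on an example. Section~\ref{sec:main} proves the characterization and gives the algorithm. Sections~\ref{sec:lower} and~\ref{sec:complexity} treat the lower bound and the complexity, and Section~\ref{sec:conc} concludes.

\section{Universe levels}\label{sec:levels}

Let $\I$ be an infinite set of \emph{variables} and $P$ a finite, possibly empty, set of \emph{parameters}. Levels are given by the grammar
\[
  l,l' ::= i \mid a \mid 0 \mid \Succ~l \mid l\sqcup l' \qquad (i\in\I,\ a\in P).
\]
They are compared modulo the congruence $\simeq$ generated by all instances of the following equations.
\begin{align*}
  x\sqcup(y\sqcup z)&\simeq(x\sqcup y)\sqcup z & \Succ~(x\sqcup y)&\simeq \Succ~x\sqcup\Succ~y & x\sqcup 0&\simeq x\\
  x\sqcup y&\simeq y\sqcup x & x\sqcup\Succ~x&\simeq\Succ~x & x\sqcup x&\simeq x
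\end{align*}
We write $r+l$ for $\Succ^r~l$ and $r$ for $\Succ^r~0$, with $+$ binding tighter than $\sqcup$. Substitutions act on variables and leave parameters unchanged. The setting of~\cite{FB24} is the case $P=\emptyset$.

Parameters behave like variables as far as $\simeq$ is concerned, so the usual canonical forms are available.

\begin{thm}[{\cite[Theorem~6.5]{FB24}, see also~\cite{Gen20}}]\label{thm:nf}
Every level $l$ is equivalent to a level $p\sqcup r_1+u_1\sqcup\dots\sqcup r_s+u_s$, where $u_1,\dots,u_s$ are distinct variables or parameters and $r_1,\dots,r_s\leq p$. This canonical form is unique up to associativity and commutativity.
\end{thm}

Let $\T:=\N\cup\{-\infty\}$ and $P_0:=P\cup\{0\}$, and write $\vee$ for the maximum in $\T$. The \emph{coefficients} of $l$ are $l\at{0}:=p$, $l\at{u_j}:=r_j$, and $l\at{u}:=-\infty$ for the variables and parameters $u$ that do not occur in $l$. Two levels are equivalent iff they have the same coefficients. A function $\I\cup P_0\to\T$ gives the coefficients of some level iff it is finite at $0$, is largest at $0$, and is $-\infty$ at all but finitely many indices. The successor adds $1$ to all coefficients, and $\sqcup$ takes their pointwise maximum.

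A \emph{problem} $\C$ consists of finitely many equations $l\peq l'$ and a set of \emph{scope restrictions}. Let $X$ be the set of variables of the equations, which we assume to be nonempty. A scope restriction is a pair $(i,a)\in X\times P$. A \emph{unifier} is a substitution $\theta$ such that $l[\theta]\simeq l'[\theta]$ for every equation, and $a$ does not occur in $i[\theta]$ for any restriction $(i,a)$.

We say that $\theta$ is an \emph{instance} of $\sigma$ if there is a $\rho$ with $i[\sigma][\rho]\simeq i[\theta]$ for all $i\in X$. This is the preorder used in~\cite{FB24}; see~\cite{BF26} for the effect of comparing substitutions on all variables instead. A set of unifiers is \emph{complete} if every unifier is an instance of one of its elements, and \emph{minimal} if none of its elements is an instance of another. An \mgu{} is a unifier that forms a complete set on its own. The theory is \emph{finitary} if every problem has a finite minimal complete set of unifiers and some solvable problem has no \mgu{}

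\begin{nota}
We write $l\ple l'$ for the equation $l\sqcup l'\peq l'$. Throughout, $n:=|X|$, $k:=|P|$, $m$ is the number of equations and $D$ is the largest coefficient in them. The size $N$ of a problem is the number of symbols needed to write it and to list $P$. Successors are written out as in the grammar, so $n,k,m,D\leq N$.
\end{nota}

\subsection{Unifiers as vectors}

A \emph{vector} is an element of $\T^X$. The order, the join $\vee$ and the addition of a scalar $\lambda\in\T$ are taken coordinatewise, and $\bot$ is the least vector. A vector is \emph{bounded by} $r$ if all its coordinates are at most $r$. For a level $l$ and a vector $v$ we put
\[
  l\cdot v:=\textstyle\bigvee_{i\in X}\,(l\at{i}+v(i)).
\]

\begin{defi}
The set $H$ of \emph{homogeneous solutions} and the sets $V_a$, for $a\in P_0$, are defined as follows.
\begin{itemize}
\item $v\in H$ iff $l\cdot v=l'\cdot v$ for all equations $l\peq l'$ of $\C$.
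\item $v\in V_a$ iff $l\at{a}\vee l\cdot v=l'\at{a}\vee l'\cdot v$ for all equations $l\peq l'$ of $\C$, and moreover $v\in\N^X$ if $a=0$, and $v(i)=-\infty$ for every restriction $(i,a)$ if $a\in P$.
\end{itemize}
\end{defi}

When $P=\emptyset$, the set $V_0$ is just the set of solutions of $\C$ in the natural numbers.

For $u\in\I\cup P_0$, the \emph{column} $\theta_u$ of a substitution $\theta$ is the vector $i\mapsto i[\theta]\at{u}$. Two substitutions agree on $X$ modulo $\simeq$ iff they have the same columns. All columns are below $\theta_0$, and all but finitely many are $\bot$.

\begin{lem}\label{lem:columns}~
\begin{enumerate}
\item $\theta$ is a unifier iff $\theta_j\in H$ for all $j\in\I$ and $\theta_a\in V_a$ for all $a\in P_0$.
\item If $i[\theta]\simeq i[\sigma][\rho]$ for all $i\in X$, then for $j\in\I$ and $a\in P_0$ we have
\[
  \theta_j=\textstyle\bigvee_{z\in\I}\,(z[\rho]\at{j}+\sigma_z),\qquad
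  \theta_a=\sigma_a\vee\bigvee_{z\in\I}\,(z[\rho]\at{a}+\sigma_z).
\]
\end{enumerate}
\end{lem}
\begin{proof}
Applying a substitution $\rho$ to the canonical form of a level $l$ gives
\[
  l[\rho]\at{j}=\textstyle\bigvee_{z\in\I}\,(l\at{z}+z[\rho]\at{j}),\qquad
  l[\rho]\at{a}=l\at{a}\vee\bigvee_{z\in\I}\,(l\at{z}+z[\rho]\at{a}).
\]
For (1), take $\rho=\theta$ and compare the two sides of each equation. For (2), take $l=i[\sigma]$.
\end{proof}

\begin{lem}\label{lem:closure}~
\begin{enumerate}
\item $H$ contains $\bot$ and is closed under $\vee$ and under adding $\lambda\in\T$. It is also closed under subtracting $\lambda\in\N$, whenever the result is a vector.
\item Each $V_a$ is closed under $\vee$.
\item If $v\in V_0$, and $w\in H$ or $w\in V_a$ for some $a$, then $v\vee w\in V_0$.
\end{enumerate}
\end{lem}
\begin{proof}
The map $v\mapsto l\cdot v$ commutes with joins and with shifts. This gives (1), (2) and the case $w\in H$ of (3). For $w\in V_a$, use that $l\at{a}\leq l\at{0}$, so that
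\[
  l\at{0}\vee l\cdot(v\vee w)=(l\at{0}\vee l\cdot v)\vee(l\at{a}\vee l\cdot w).\qedhere
\]
\end{proof}

Only finitely many vectors lie below a given vector $w$. Hence there is a greatest element of $H$ below $w$, which we denote by $\floor{w}$. Writing $v\vee H:=\{v\vee h\mid h\in H\}$, we have
\begin{equation}\label{eq:floor}
  w\in v\vee H\quad\iff\quad w=v\vee\floor{w}.
\end{equation}

\section{An informal look at minimal unifiers}\label{sec:informal}

Consider the equation $1+x\peq y\sqcup z$, which has no \mgu{}~\cite[Theorem~6.1]{FB24}. By Lemma~\ref{lem:columns}, each variable used by a unifier contributes a column that solves $1+x=\max\{y,z\}$ in $\T$. All such columns are joins of shifts of four of them:
\[
  (0,1,-\infty),\qquad (0,1,0),\qquad (0,-\infty,1),\qquad (0,0,1).
\]
A natural first attempt is to introduce a fresh variable for each of the four. This gives the unifier
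\[
  x\mapsto u\sqcup v\sqcup u'\sqcup v',\qquad y\mapsto 1+u\sqcup 1+v\sqcup v',\qquad z\mapsto v\sqcup 1+u'\sqcup 1+v'.
\]
It is not most general, because there is no level $-\infty$ with which to erase a variable. The best we can do is to send the variable to $0$, and it then leaves its coefficients behind. So every instance has $y\geq 1$ and $z\geq 1$, and the numerical solution $(0,1,0)$ is missed.

To cover $(0,1,0)$ we keep only the columns below it, which gives
\[
  x\mapsto u\sqcup v,\qquad y\mapsto 1+u\sqcup 1+v,\qquad z\mapsto v.
\]
The solution $(0,0,1)$ gives a symmetric unifier, and we will see that these three unifiers form a minimal complete set. The general construction is the same: start from a solution without variables and add every basic column that fits below it. It remains to compare the resulting unifiers, and to show that finitely many starting points are enough.

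\section{Solving arbitrary level unification problems}\label{sec:main}

We fix a problem $\C$, and first make the two ingredients of the construction precise.

\begin{defi}
A \emph{pivot} of $g\in H$ is a variable $i$ with $g(i)\neq-\infty$ such that $g$ is the only $h\in H$ with $h\leq g$ and $h(i)=g(i)$. A \emph{generator} is an element of $H$ that has a pivot and has some coordinate equal to $0$. We write $G$ for the set of generators.
\end{defi}

\begin{defi}
A \emph{ground solution} is a family $c=(c_a)_{a\in P_0}$ with $c_a\in V_a$ and $c_a\leq c_0$ for all $a$. We let $G_c:=\{g\in G\mid g\leq c_0\}$. Choosing a fresh variable $z_g$ for each generator $g$, we define the substitution $\sigma_c$ by
\[
  i\;\mapsto\; c_0(i)\;\sqcup\;\bigsqcup_{a\in P}(c_a(i)+a)\;\sqcup\;\bigsqcup_{g\in G_c}(g(i)+z_g)\qquad(i\in X),
\]
where terms with coefficient $-\infty$ are omitted. For ground solutions $c$ and $d$ we put
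\[
  c\preceq d\quad:\iff\quad G_c=G_d\ \text{ and }\ d_a\in c_a\vee H\text{ for all }a\in P_0.
\]
\end{defi}

When $P=\emptyset$ we identify $c$ with the vector $c_0$. The \emph{ground part} of a unifier $\theta$ is the family $(\theta_a)_{a\in P_0}$, which is a ground solution by Lemma~\ref{lem:columns}.

The relation $\preceq$ is reflexive and transitive by Lemma~\ref{lem:closure}(1), and it is contained in the coordinatewise order $\leq$. So it is a partial order, and below every ground solution there is a $\preceq$-minimal one. Let $M$ be the set of $\preceq$-minimal ground solutions. We can now state our main result.

\begin{thm}\label{thm:main}
For every problem $\C$ the following hold.
\begin{enumerate}
\item[(A)] Generators are bounded by $(n-1)D$, and the elements of $M$ are bounded by $nD$. In particular, $|M|\leq(nD+1)^n(nD+2)^{nk}$.
\item[(B)] The set $\{\sigma_c\mid c\in M\}$ is a minimal complete set of unifiers, and every complete set of unifiers has at least $|M|$ elements.
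\item[(C)] Suppose that $\C$ is solvable, and let $c$ be any $\leq$-minimal ground solution. Then $c\in M$, and $\C$ has an \mgu{} iff
\begin{enumerate}
\item[(i)] $g\leq c_0$ for every generator $g$, and
\item[(ii)] $d_a\in c_a\vee H$ for every ground solution $d$ and every $a\in P_0$.
\end{enumerate}
In this case $\sigma_c$ is an \mgu{}
\end{enumerate}
In particular, universe level unification is finitary.
\end{thm}

The following examples show the theorem at work.

\begin{exa}~
\begin{itemize}
\item For $1+x\peq y\sqcup z$, the generators are the four vectors of Section~\ref{sec:informal}, and $V_0\subseteq H$. If $d\in V_0$ has $d(z)=0$ then $(0,1,0)\preceq d$. If $d(y)=0$ then $(0,0,1)\preceq d$. Otherwise $(0,1,1)\preceq d$. These three solutions lie above different sets of generators, so they form $M$.
\item The algorithm of~\cite{FB24} gets stuck on $\{1+x\peq z\sqcup 1+y,\ 1+x\peq y\sqcup 1+z\}$. Here $H$ consists of the constant vectors, $G=\{(0,0,0)\}$ and $V_0=H\cap\N^X$. Both conditions of (C) hold for $c=(0,0,0)$, so sending $x,y,z$ to one fresh variable is an \mgu{}
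\item The two conditions are independent. Both $x\ple 1+y$ and $x\ple y\sqcup 1$ have the least solution $(0,0)$. The first fails only (i), because of the generator $(1,0)$. The second fails only (ii), because of the solution $(1,0)$.
\item For $x\sqcup y\peq a$ with $P=\{a\}$, we have $H=\{\bot\}$. The minimal complete set sends $(x,y)$ to $(a,a)$, $(a,0)$ or $(0,a)$. Under the restriction $(y,a)$ only the second remains, and it is an \mgu{}
\end{itemize}
\end{exa}

The proof has three steps. We show that generators span $H$, that $\preceq$ captures instantiation, and that large coordinates can always be lowered.

\subsection{Properties of generators}

\begin{lem}\label{lem:gen}~
\begin{enumerate}
\item If $h\in H$ and $h(i)\neq-\infty$, there are $g\in G$ and $\lambda\in\N$ with $\lambda+g\leq h$ and $\lambda+g(i)=h(i)$. Hence $h$ is a join of vectors $\lambda+g$ with $\lambda\in\N$, $g\in G$ and $g\leq h$.
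\item If a generator $g$ is a finite join $\bigvee_r(\lambda_r+h_r)$ with $\lambda_r\in\T$ and $h_r\in H$, then $g=h_r$ for some $r$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), take $h'$ minimal among the elements of $H$ with $h'\leq h$ and $h'(i)=h(i)$. Let $\lambda$ be its least finite coordinate and put $g:=h'-\lambda$. Then $g\in H$ and $g$ has a zero coordinate. Moreover $i$ is a pivot of $g$, since adding $\lambda$ to a counterexample would contradict the minimality of $h'$.

For (2), let $i$ be a pivot of $g$. Some $\lambda_r+h_r$ agrees with $g$ at $i$. This vector lies in $H$ and below $g$, so it equals $g$. As $g$ has a zero coordinate, $\lambda_r=0$.
\end{proof}

\subsection{Comparing unifiers}

\begin{prop}\label{prop:compare}
Let $c$ and $d$ be ground solutions.
\begin{enumerate}
\item $\sigma_c$ is a unifier with ground part $c$.
\item If $c\preceq d$, every unifier with ground part $d$ is an instance of $\sigma_c$.
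\item If $\sigma_d$ is an instance of $\sigma_c$, then $c\preceq d$.
\end{enumerate}
\end{prop}
\begin{proof}
We prove the three statements in turn.
\begin{enumerate}
\item All the coefficients in the definition of $i[\sigma_c]$ are at most $c_0(i)$, so this level is in canonical form. The columns of $\sigma_c$ are therefore $c_a$ at $a\in P_0$, $g$ at $z_g$ for $g\in G_c$, and $\bot$ elsewhere. Lemma~\ref{lem:columns}(1) applies.

\item Let $\theta$ be a unifier with ground part $d$. For $g\in G_c$ and a vector $v$, let $\lambda_g(v)$ be the greatest $\lambda\in\T$ with $\lambda+g\leq v$. We claim that
\begin{equation}\label{eq:residual}
  \textstyle\bigvee_{g\in G_c}(\lambda_g(v)+g)=\floor{v}\qquad\text{for all }v\leq d_0.
\end{equation}
The left side lies in $H$ and below $v$, hence below $\floor{v}$. Conversely, by Lemma~\ref{lem:gen}(1), $\floor{v}$ is a join of vectors $\lambda+g$ with $g\leq\floor{v}\leq d_0$. Each such $g$ is in $G_d=G_c$, and each such $\lambda$ is at most $\lambda_g(v)$. This proves the claim.

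For $g\in G_c$, let $z_g[\rho]$ be the level with coefficients
\[
  z_g[\rho]\at{u}:=\lambda_g(\theta_u)\qquad(u\in\I\cup P_0).
\]
Such a level exists. Indeed, $\lambda_g(\theta_0)\geq 0$ because $g\leq d_0=\theta_0$. Next, $\lambda_g(\theta_u)\leq\lambda_g(\theta_0)$ because $\theta_u\leq\theta_0$. Finally, $\lambda_g(\theta_u)=-\infty$ whenever $\theta_u=\bot$.

We now compute the columns of $i\mapsto i[\sigma_c][\rho]$ with Lemma~\ref{lem:columns}(2) and~\eqref{eq:residual}. At a variable $j$ we get $\floor{\theta_j}$, which is $\theta_j$ since $\theta_j\in H$. At $a\in P_0$ we get $c_a\vee\floor{d_a}$, which is $d_a=\theta_a$ by~\eqref{eq:floor}. So $\theta$ is an instance of $\sigma_c$.

\item By Lemma~\ref{lem:columns}(2), each $d_a$ is the join of $c_a$ and of shifts of elements of $G_c$. So $d_a\in c_a\vee H$. In particular $c_0\leq d_0$, and thus $G_c\subseteq G_d$. By the same lemma, each $g\in G_d$, being the column of $\sigma_d$ at $z_g$, is a join of shifts of elements of $G_c$. Lemma~\ref{lem:gen}(2) then gives $g\in G_c$.\qedhere
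\end{enumerate}
\end{proof}

\subsection{Bounding the coefficients}

An equation cannot detect the size of a gap that is wider than $D$. The next lemma uses this to split a solution in two.

\begin{lem}\label{lem:gap}
Let $W$ be $H$ or one of the $V_a$, and let $v\in W$ and $t\in\N$. Put $U:=\{i\in X\mid v(i)>t+D\}$, and suppose that $v(i)\leq t$ for all $i\notin U$. Let $v^\uparrow$ agree with $v$ on $U$ and be $-\infty$ elsewhere, and let $v^\downarrow$ be $v$ with $1$ subtracted on $U$. Then $v^\uparrow\in H$, $v^\downarrow\in W$ and $v=v^\downarrow\vee v^\uparrow$.
\end{lem}
\begin{proof}
Consider the condition that an equation $l\peq l'$ imposes on $W$, evaluated at $v$. On either side, the constant term (if any) and the terms of variables outside $U$ are at most $t+D$. The term of a variable of $U$ occurring on that side is at least $t+D+1$. As the two sides are equal, variables of $U$ occur on both sides or on neither.

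If they occur on neither, then $l\cdot v^\uparrow=-\infty=l'\cdot v^\uparrow$, and passing from $v$ to $v^\downarrow$ changes neither side. If they occur on both, the two sides have the values $l\cdot v^\uparrow$ and $l'\cdot v^\uparrow$, which are thus equal. Passing to $v^\downarrow$ then lowers both by exactly $1$.

The other conditions defining $V_a$ only concern which coordinates are finite, and these are the same for $v$ and $v^\downarrow$. The identity $v=v^\downarrow\vee v^\uparrow$ is clear.
\end{proof}

\begin{prop}\label{prop:bound}~
\begin{enumerate}
\item Every generator is bounded by $(n-1)D$.
\item For every ground solution $d$ there is a ground solution $c\preceq d$ bounded by $nD$.
\end{enumerate}
\end{prop}
\begin{proof}
For a vector $v$, consider the set formed by $0$ and the finite coordinates of $v$. If two consecutive elements $t<t'$ of this set differ by more than $D$, then Lemma~\ref{lem:gap} applies to $t$ with $U\neq\emptyset$.

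For a generator $g$ the set has at most $n$ elements. So if $g$ is not bounded by $(n-1)D$, we can write $g=g^\downarrow\vee g^\uparrow$ with both vectors in $H$. We have $g^\downarrow\neq g$ since $U\neq\emptyset$, and $g^\uparrow\neq g$ since $g$ has a zero coordinate. This contradicts Lemma~\ref{lem:gen}(2), and proves (1).

For $v\in V_a$ the set has at most $n+1$ elements. So if $v$ is not bounded by $nD$, then $v\in v^\downarrow\vee H$ for some $v^\downarrow\in V_a$ strictly below $v$. Repeating this step, we find for each $a\in P_0$ a vector $p_a\in V_a$, bounded by $nD$, with $d_a\in p_a\vee H$. Define
\[
  c_a:=p_a\quad(a\in P),\qquad c_0:=p_0\vee\textstyle\bigvee_{a\in P}p_a\vee\bigvee_{g\in G_d}g.
\]
By Lemma~\ref{lem:closure}(3), $c$ is a ground solution, and by (1) it is bounded by $nD$. We have $p_0\leq c_0\leq d_0$, so $d_0\in p_0\vee H$ implies $d_0\in c_0\vee H$. Finally, $G_c\subseteq G_d$ because $c_0\leq d_0$, and $G_d\subseteq G_c$ by construction. Hence $c\preceq d$.
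\end{proof}

\subsection{Putting the steps together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The bounds in (A) follow from Proposition~\ref{prop:bound}. They leave $nD+1$ values for each coordinate of $c_0$, and $nD+2$ values for each coordinate of the other $c_a$.

For (B), let $\theta$ be a unifier with ground part $d$, and choose $c\in M$ with $c\preceq d$. By Proposition~\ref{prop:compare}(2), $\theta$ is an instance of $\sigma_c$. So the set is complete, and it is minimal by Proposition~\ref{prop:compare}(3). Now take any complete set, and for each $c\in M$ choose in it a unifier $\tau_c$ of which $\sigma_c$ is an instance. In turn $\tau_c$ is an instance of $\sigma_e$ for some $e\in M$. Then $e\preceq c$, so $e=c$. Thus $\tau_c$ and $\sigma_c$ are instances of each other, and $c\mapsto\tau_c$ is injective.

For (C), we have $c\in M$ because $\preceq$ is contained in $\leq$. By (B), there is an \mgu{} iff $M=\{c\}$, that is, iff $c\preceq d$ for all ground solutions $d$. In this case $\sigma_c$ is one. If (i) and (ii) hold, then every ground solution $d$ has $c_0\leq d_0$, so $G_c=G=G_d$ and $c\preceq d$. Conversely, suppose that $c\preceq d$ for all $d$. Then (ii) is immediate. For $g\in G$, replacing $c_0$ by $c_0\vee g$ gives a ground solution $d$ by Lemma~\ref{lem:closure}(3), and $g\in G_d=G_c$. This proves (i).

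The last claim follows from (A), (B) and the example of Section~\ref{sec:informal}.
\end{proof}

\begin{rem}\label{rem:variables}
The unifier $\sigma_c$ uses as few variables as possible. Indeed, if it is an instance of a unifier $\tau$, then by Lemmas~\ref{lem:columns} and~\ref{lem:gen}(2) every $g\in G_c$ is the column of $\tau$ at some variable. So $\tau$ uses at least $|G_c|$ variables.
\end{rem}

\subsection{A complete algorithm}

Theorem~\ref{thm:main} gives the following procedure.
\begin{enumerate}
\item List the elements of $H$ bounded by $nD$, and select the generators among them.
\item List the ground solutions bounded by $nD$.
\item Return $\sigma_c$ for each $c$ that is $\preceq$-minimal in this list.
\end{enumerate}

\begin{cor}\label{cor:algorithm}
The procedure returns a minimal complete set of unifiers, in time polynomial in $N$ and $(nD+2)^{n(k+1)}$. It returns no unifier iff the problem is unsolvable, and exactly one iff the problem has an \mgu{}
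\end{cor}
\begin{proof}
Whether a vector is a generator, and whether $c\preceq d$, depends only on the vectors below those being tested. So both tests can be done by searching the lists, and step (3) selects exactly the elements of $M$ bounded by $nD$. Theorem~\ref{thm:main} gives the rest.
\end{proof}

Scope restrictions also give access to richer signatures. A \emph{linear constant restriction} is a linear order on $X\cup P$, which forbids $a$ in $i[\theta]$ whenever $i<a$. Baader and Schulz~\cite{BS96} proved that if unification with linear constant restrictions in a theory is decidable (respectively, always admits finite complete sets), then the same holds for unification in that theory extended with free function symbols.

\begin{cor}\label{cor:general}
Universe level unification with additional free function symbols is decidable and finitary.
\end{cor}
\begin{proof}
Linear constant restrictions are scope restrictions. It suffices to let $P$ be the set of free constants of the problem, since replacing any other constant in a unifier by a fresh variable gives a more general unifier. Now apply Corollary~\ref{cor:algorithm} and the result just quoted.
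\end{proof}

\section{The number of minimal unifiers}\label{sec:lower}

For $P=\emptyset$, Theorem~\ref{thm:main} gives $|M|\leq(nD+1)^n$. When $D=0$ this recovers the existence of \mgu{}s for an associative, commutative and idempotent operation with a unit~\cite{BB88}. For $D\geq 1$ the bound is optimal up to a constant factor in the base.

\begin{thm}\label{thm:lower}
For every $D\geq 1$ and every even $n\geq 2$, there is a problem without parameters, with $n$ variables, $n$ equations and coefficients at most $D$, for which every complete set of unifiers has at least $(nD/8)^n$ elements.
\end{thm}
\begin{proof}
Let $n=2q$. Take the variables $x_1,\dots,x_q,y_1,\dots,y_q$ and the constraints
\[
  x_r\ple D+(x_{r-1}\sqcup y_q),\qquad y_r\ple D+(y_{r-1}\sqcup x_q)\qquad(r=1,\dots,q),
\]
where $x_0$ and $y_0$ are omitted. The sets $H$ and $V_0$ consist of the solutions of these inequalities in $\T$ and in $\N$, respectively.

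Let $B$ be the set of $c\in\N^X$ bounded by $qD$ such that
\[
  c(x_r),c(y_r)\geq rD\quad(r<q),\qquad c(x_q),c(y_q)\geq(q-1)D.
\]
At such a $c$ every right-hand side is at least $qD$, so $B\subseteq V_0$. Since $(1+1/q)^{q+1}\leq 4$, induction gives $(q-1)!\geq(q/4)^q$. Therefore
\[
  |B|\geq\big((q-1)!\,D^q\big)^2\geq(nD/8)^n .
\]
By Theorem~\ref{thm:main}(B), it remains to show that $B\subseteq M$.

Let $c\in B$. We claim that for each variable $i$ there is a $g\in G_c$ with $g(i)=c(i)$. This suffices: if $c'\preceq c$, then $G_{c'}=G_c$ forces $c'\geq c$, so $c'=c$.

By symmetry, let $i=x_r$, and put $t:=c(x_r)\leq qD$. We define a vector $h$, whose unspecified coordinates are $-\infty$, and a distinguished variable $w$.
\begin{itemize}
\item If $r=q$, let $h(x_j):=\max\{t-(q-j)D,0\}$ for $j=1,\dots,q$, and let $h(y_q):=0$. Put $w:=y_q$.
\item If $r<q$, let $h(x_r):=t$, let $h(y_j):=\max\{t-(q-j+1)D,0\}$ for $j=1,\dots,q$, and let $h(x_q):=0$. Put $w:=x_q$.
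\end{itemize}
In both cases $h(x_r)=t$ and $h(w)=0$. Consecutive values along the chain differ by at most $D$, and its lowest value is at most $D=D+h(w)$. From this one checks that $h\in H$. Moreover $h\leq c$, because $h(x_j)\leq jD$ in the first case and $h(y_j)\leq(j-1)D$ in the second.

By Lemma~\ref{lem:gen}(1), there are $g\in G$ and $\lambda\in\N$ with $\lambda+g\leq h$ and $\lambda+g(x_r)=t$. Suppose that $g(w)=-\infty$. If $r=q$, the constraints force $g$ to be finite successively at $x_{q-1},\dots,x_1$, and then at $y_q$. If $r<q$, then $x_{r-1}$ is absent or has value $-\infty$, so they force $g$ to be finite at $y_q,\dots,y_1$, and then at $x_q$. In both cases $g$ is finite at $w$, a contradiction.

So $g(w)\geq 0$, and $\lambda+g(w)\leq h(w)=0$ gives $\lambda=0$. Hence $g\leq c$ and $g(x_r)=t$, as claimed.
\end{proof}

\section{The complexity of finding a most general unifier}\label{sec:complexity}

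The algorithm of Corollary~\ref{cor:algorithm} lists all minimal unifiers, and we have just seen that this must be expensive. We now turn to the narrower question of whether there is only one.

\begin{thm}\label{thm:complexity}~
\begin{enumerate}
\item[(A)] In polynomial time one can decide whether a problem is solvable and, if so, compute an element $c$ of $M$.
\item[(B)] Deciding whether a problem has an \mgu{} is coNP-complete. It is already coNP-hard for solvable problems without parameters and with $D=1$.
\item[(C)] For problems with $m$ equations, one can decide whether an \mgu{} exists, and compute one if so, in time $N^{O(m)}$.
\end{enumerate}
\end{thm}

Part (A) provides a canonical substitute for the heuristics that~\cite{FB24} uses when its algorithm is stuck. No unifier is strictly more general than $\sigma_c$, and $\sigma_c$ is an \mgu{} whenever one exists. Writing $\sigma_c$ out may take exponential space, but this is unavoidable.

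\begin{exa}
Consider the $m$ constraints $x\ple y_{r,1}\sqcup\dots\sqcup y_{r,q}$, for $r=1,\dots,m$. This problem has size $O(mq)$. It is solvable and $D=0$, so it has an \mgu{} Setting $x$ and exactly one variable of each right-hand side to $0$, and all others to $-\infty$, gives $q^m$ generators. By Remark~\ref{rem:variables}, every \mgu{} uses at least $q^m$ variables. So for computing an \mgu{}, the exponent in (C) has to be linear in $m$.
\end{exa}

\subsection{Computing ground solutions}

To \emph{decrement} a finite element of $\T$ is to replace it by its predecessor, the predecessor of $0$ being $-\infty$.

\begin{lem}\label{lem:descent}
Let $W$ be $H$ or one of the $V_a$, and let $u$ be a vector bounded by $r$. In time polynomial in $N$ and $r$, one can compute the greatest element of $W$ below $u$, or find that no element of $W$ is below $u$.
\end{lem}
\begin{proof}
Start from $v:=u$. If $W=V_a$ with $a\in P$, first set $v(i):=-\infty$ for each restriction $(i,a)$. We keep the invariant that every element of $W$ below $u$ is below $v$.

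Suppose that $v$ violates the condition of some equation, and let $l$ be the side with the larger value. If this value is the constant term, no vector below $v$ satisfies the condition, and we stop with failure. Otherwise the value is $l\at{i}+v(i)$ for some $i$. No solution $w\leq v$ can then have $w(i)=v(i)$, so we decrement $v(i)$.

After at most $n(r+1)$ decrements, we have failed or all the equations hold. In the latter case $v$ is the answer, unless $W=V_0$ and $v\notin\N^X$, in which case we fail.
\end{proof}

\begin{prop}\label{prop:solve}
In polynomial time one can compute a $\leq$-minimal ground solution, or find that there is no ground solution.
\end{prop}
\begin{proof}
To search for a ground solution below a family $(u_a)_{a\in P_0}$, compute the greatest $c_0\in V_0$ below $u_0$. Then, for each $a\in P$, compute the greatest $c_a\in V_a$ below both $u_a$ and $c_0$. This succeeds iff there is a ground solution below the family.

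By Proposition~\ref{prop:bound}, a first search with all entries equal to $nD$ finds a ground solution if there is one. We then try to decrement each finite entry of the current solution and search below the result, moving to the new solution on success. There are at most $n(k+1)(nD+1)$ moves, and the last solution is $\leq$-minimal.
\end{proof}

\subsection{Testing the criterion}

Let the \emph{default value} be $0$ for $V_0$, and $-\infty$ for $H$ and the other $V_a$. An element of one of these sets is \emph{sparse} if at most $2m+1$ of its coordinates differ from the default value.

\begin{lem}\label{lem:sparse}
Every element of $H$ or $V_a$ is a nonempty join of sparse elements of the same set. In particular, generators are sparse.
\end{lem}
\begin{proof}
Let $v$ be such an element. For each side $l$ of each equation, choose a variable at which the maximum $l\cdot v$ is attained. For $i\in X$, let $v^i$ agree with $v$ at $i$ and at the chosen variables, and have the default value elsewhere. Then $v^i\leq v$, and $l\cdot v^i=l\cdot v$ for all sides $l$. So $v^i$ is a sparse element of the same set, and $v=\bigvee_i v^i$. The last claim follows from Lemma~\ref{lem:gen}(2).
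\end{proof}

\begin{prop}\label{prop:test}
Let $c$ be a ground solution and $e:=\bigvee_{a\in P}c_a$. Condition (ii) of Theorem~\ref{thm:main} holds iff
\begin{enumerate}
\item $v\in c_a\vee H$ for all $a\in P$ and all sparse $v\in V_a$ bounded by $nD$, and
\item $v\vee e\in c_0\vee H$ for all sparse $v\in V_0$ bounded by $nD$.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose that (ii) holds. For $a\in P$ and $v\in V_a$, replace $c_a$ by $v$ and $c_0$ by $c_0\vee v$. For $v\in V_0$, replace $c_0$ by $v\vee e$. By Lemma~\ref{lem:closure}(3) both families are ground solutions, which gives (1) and (2).

Conversely, assume (1) and (2), and let $d$ be a ground solution. By Proposition~\ref{prop:bound}(2), we may assume that $d$ is bounded by $nD$. The sets $c_a\vee H$ are closed under nonempty joins, so Lemma~\ref{lem:sparse} and (1) give $d_a\in c_a\vee H$ for $a\in P$. It follows that $e\leq d_0$. By Lemma~\ref{lem:sparse} again, $d_0=d_0\vee e$ is a nonempty join of vectors $v\vee e$ as in (2). Hence $d_0\in c_0\vee H$.
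\end{proof}

\subsection{Hardness}

Deciding whether an element belongs to some \emph{minimal} solution is a classical source of hardness for Horn-like constraints, an example being the prime attribute problem~\cite{LO78}. We hide a question of this kind in condition (i).

\begin{prop}\label{prop:hard}
Given a formula $\varphi$ in conjunctive normal form, one can construct in polynomial time a solvable problem, without parameters and with $D=1$, that has an \mgu{} iff $\varphi$ is unsatisfiable.
\end{prop}
\begin{proof}
Let $p_1,\dots,p_q$ be the atoms of $\varphi$. We may assume that $q\geq 1$ and that no clause is empty. Take variables $s,u_0,\dots,u_q$, a variable $y_\ell$ for each of the $2q$ literals $\ell$, and the constraints
\begin{align}
  1+s&\ple u_0,\tag{a}\\
  u_0&\ple\textstyle\bigsqcup_{\ell\in K}y_\ell &&\text{for each clause }K,\tag{b}\\
  u_{r-1}&\ple u_r\sqcup y_\ell &&\text{for }r=1,\dots,q\text{ and }\ell\in\{p_r,\neg p_r\},\tag{c}\\
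  1&\ple i &&\text{for each variable }i\notin\{s,u_q\}.\tag{d}
\end{align}
The constraints (d) impose nothing on $H$, so $H$ is the set of solutions of (a)--(c) in $\T$. Let $c$ be the vector with value $0$ at $s$ and $u_q$, and $1$ elsewhere. Then $c\in H$ and $V_0=\{v\in H\mid v\geq c\}$. So $c$ is the least ground solution and condition (ii) holds. By Theorem~\ref{thm:main}(C), there is an \mgu{} iff all generators are below $c$.

Suppose that $\varphi$ has a satisfying assignment. Let $h$ have value $0$ at $s$, value $1$ at all $u_r$ and at $y_\ell$ for the true literals $\ell$, and value $-\infty$ elsewhere. Then $h\in H$, and Lemma~\ref{lem:gen}(1) gives a generator $g\leq h$ with $g(s)=0$. By (a) we have $g(u_0)\geq 1$. Applying (c) to the false literals, we get $g(u_r)\geq 1$ for all $r$. Thus $g(u_q)>c(u_q)$, and there is no \mgu{}

Suppose now that $\varphi$ is unsatisfiable. Let $g$ be a generator with pivot $i$, and put $t:=g(i)$. It is enough to find $h\in H$ with
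\[
  h\leq c,\qquad h(i)=0,\qquad t+h\leq g.
\]
Indeed, $g=t+h$ then follows because $i$ is a pivot, and $t=0$ because $g$ has a zero coordinate. So $g=h\leq c$. We distinguish two cases.
\begin{itemize}
\item Case $i\neq s$. Let $h(j):=0$ if $j\neq s$ and $g(j)\geq t$, and $h(j):=-\infty$ otherwise. Then (a) holds trivially. The constraints (b) and (c) contain neither $s$ nor a successor, so $h$ inherits them from $g$.
\item Case $i=s$. Let $Y$ be the set of variables $j$ with $g(j)\geq t+1$. By (a) we have $u_0\in Y$, so by (b) every clause contains a literal $\ell$ with $y_\ell\in Y$. As $\varphi$ is unsatisfiable, $Y$ contains both $y_{p_r}$ and $y_{\neg p_r}$ for some $r\geq 1$. Let $h$ have value $0$ at $s$, value $1$ on $Y\setminus\{u_r,\dots,u_q\}$, and value $-\infty$ elsewhere. Then (a) and (b) hold. The constraints (c) of index less than $r$ are inherited from $g$. Those of index $r$ hold because both literals are in $Y$, and the later ones have left side $-\infty$.
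\end{itemize}
In both cases $h$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complexity}]
Part (A) follows from Proposition~\ref{prop:solve} and Theorem~\ref{thm:main}(C). Let $c$ be the ground solution so computed, if there is one.

By Theorem~\ref{thm:main}, Lemma~\ref{lem:sparse} and Proposition~\ref{prop:test}, a solvable problem has no \mgu{} iff there is a sparse vector bounded by $nD$ that is either a generator not below $c_0$ or a counterexample to one of the conditions of Proposition~\ref{prop:test}.

Such a witness can be checked in polynomial time by Lemma~\ref{lem:descent}. Membership in $c_a\vee H$ is tested with~\eqref{eq:floor}. A variable $i$ with $g(i)\neq-\infty$ is a pivot of $g\in H$ iff $\floor{g'}(i)<g(i)$ for every $g'$ obtained by decrementing one finite coordinate of $g$. So the existence of an \mgu{} is in coNP, and Proposition~\ref{prop:hard} completes (B).

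For (C), each of the $k+2$ sets $H$ and $V_a$ has at most $(n(nD+2))^{2m+1}$ sparse elements bounded by $nD$. We enumerate the candidates and check them all. This also lists $G$, from which we write down $\sigma_c$.
\end{proof}

\section{Conclusion}\label{sec:conc}

We have shown that universe level unification is finitary, and we have extended the characterization of~\cite{FB24} from one equation to arbitrary systems with parameters and scope restrictions. This gives a complete algorithm. The worst-case number of minimal unifiers without parameters is $(\Theta(nD))^n$, and the existence of an \mgu{} is coNP-complete.

The elaborator of~\cite{FB24} is correct for any unifier of its constraints, so our algorithm can be used in it. The two approaches can also be combined. Eliminating an equation through its \mgu{} loses no solutions, so the search of Corollary~\ref{cor:algorithm} is only needed for the equations that remain when postponement is stuck. We have not implemented this, and we make no claim about its performance on real libraries.

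Some quantitative questions remain. We do not know the best constant in the base of the bound, which lies between $1/8$ and $1$, and our lower bound does not address the dependence on the number of parameters. Our complexity results count successors in unary. Finally, impredicative systems add an operator $\mathsf{imax}$ to levels, for which canonical forms are now available~\cite{Ger26}. This operator does not preserve joins, so Lemma~\ref{lem:closure} has no direct analogue, and determining the unification type of that theory will need other ideas.

\end{document}
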